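# Instability of static vacuum thin shells in quadratic Lovelock gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Einstein-Gauss-Bonnet gravity two spherical vacuum solutions can be joined along a timelike shell that carries no matter. Some of these shells are stable under spherical perturbations. We prove that every static spherical vacuum shell is nevertheless linearly unstable. This holds in every dimension $D\ge5$, for all couplings, masses, branches and orientations. If the shell is radially stable and the bulk equations are hyperbolic, the space-time must be a wormhole, and a bending mode of its throat resonates with the gravitons on one side. The resonance produces exponentially growing modes at a positive fraction of all multipoles, even when both ends are anti-de Sitter and no radiation can escape.

---

Lovelock gravity [1] extends General Relativity (GR) to higher dimensions while keeping field equations of second order. Its junction conditions [2,3] are nonlinear in the extrinsic curvature, so the extrinsic curvature can jump across a surface with no stress tensor. Such vacuum shells were constructed in [4]. Garraffo, Giribet, Gravanis and Willison classified the spherical ones in five-dimensional Einstein-Gauss-Bonnet (EGB) theory [5,6].

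Is any of these objects a stable soliton? Refs. [5,6] gave a partial answer. For $D=5$ and $1+4\alpha\Lambda/3\ge0$, shells involving the GR branch are radially unstable, but some wormholes joining two exotic branches are not. Later work treated radial motion in higher dimensions and at higher Lovelock order [7], shells with tension [8], and rotating shells [9]. To our knowledge, the non-spherical stability of spherical vacuum shells has remained open. Here we show that no static one is stable, in any dimension and for any EGB couplings.

Related effects are known elsewhere. Matter shells in GR can have non-radial instabilities [10]. The bending mode of a negative-tension brane is a ghost [11], and the Gauss-Bonnet term gives such branes a tensor tachyon [12]. The exterior of a spherical Dirichlet wall can be unstable, with a mode-dependent pattern in anti-de Sitter (AdS) space [13]. The mechanism used below, a resonance between waves of opposite energy, is classical [14]. The difficulty is that with AdS ends the spectrum is discrete, so the integer multipoles might miss every resonance. We prove that they cannot.

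---

Write $n=D-2\ge3$, $N=n+1$ and $\rho=(n-3)/N$, so that $0\le\rho<1$. The Lagrangian is

$$\mathcal R-2\Lambda+\alpha\left(\mathcal R^2-4\mathcal R_{AB}\mathcal R^{AB}+\mathcal R_{ABCD}\mathcal R^{ABCD}\right),\qquad\alpha\neq0 .$$

The Boulware-Deser solutions [15] are

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_n^2,\qquad f=1+r^2(c_0+u),\qquad u^2=U+\frac{m}{r^N},\tag{1}$$

where $m$ is a mass parameter and

$$c_0=\frac1{2(n-1)(n-2)\alpha},\qquad U=c_0^2\left(1+\frac{8(n-1)(n-2)}{nN}\alpha\Lambda\right).$$

The GR (minus) branch has $\alpha u<0$ and the exotic (plus) branch has $\alpha u>0$. For $U\ne0$ define

$$X=\frac U{u^2},\qquad \Delta=1-X,\qquad T=r^{n-1}u .$$

Then $ru'=-Nu\Delta/2$ and $rX'=NX\Delta$, which give

$$q\equiv\frac{rT'}{T}=\frac N2(\rho+X)=n-1-\frac N2\Delta ,\tag{2}$$

$$z_T\equiv\frac{rT''}{T'}=\frac{N}{2(\rho+X)}\left[\frac{\rho(3\rho-1)}2+\frac{3+5\rho}2X-X^2\right],\tag{3}$$

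$$z_S\equiv 2q-z_T=n-N\Delta\left(\frac12+\frac X{\rho+X}\right).\tag{4}$$

As recalled below, $z_T/(n-2)$ and $z_S/n$ are the squared angular speeds of tensor and scalar gravitons.

Join two such solutions, labelled $i=1,2$, at $r=a(\tau)$, where $\tau$ is proper time. Both are assumed regular at the shell. On each side let the normal point from the shell into the bulk. The vacuum junction condition [2,3] is $\mathfrak Q_1+\mathfrak Q_2=0$, with

$$\mathfrak Q^a{}_b=-\alpha\,\delta^{acde}_{bfgh}K^f_c\left(R^{gh}{}_{de}+c_0\,\delta^{gh}_{de}-\tfrac23K^g_dK^h_e\right).\tag{5}$$

Here $R$ is the intrinsic curvature, and the term in $c_0$ is the Israel term.

The angular extrinsic curvature $k_i$ is positive if $r$ increases into region $i$. It obeys

$$k_i^2=P+u_i,\qquad P=c_0+\frac{1+\dot a^2}{a^2}.$$

Since $\mathfrak Q^\tau{}_\tau\propto k(P-k^2/3)$, either $s\equiv k_1+k_2$ vanishes and the metric is smooth, or $3P=k_1^2-k_1k_2+k_2^2$. A vacuum shell is the second case. Write $k_{1,2}=s(1\pm y)/2$, and label the sides so that $y\ge0$. Then

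$$P=\frac{s^2}{12}(1+3y^2),\qquad u_{1,2}=\frac{s^2}6(1\pm3y),\qquad S\equiv u_1+u_2=\frac{s^2}3 .\tag{6}$$

In particular $u_1\ge|u_2|$. Eliminating $s$ and $y$ gives the equation of motion

$$\dot a^2+V(a)=0,\qquad V=1-a^2(P-c_0),\qquad P(a)=\frac{u_1^2+u_1u_2+u_2^2}{3S}.$$

For a static shell we require $f_i(a)>0$. Each region is continued from the shell until it reaches a horizon, a singularity, the centre or infinity. The angular junction condition amounts to $V'=0$, as in [5]. Put $g=U/(u_1u_2)$. From (1),

$$aP'=\frac N2\left(\frac US-P\right),\qquad aS'=-\frac N2S(1-g).$$

The conditions $V=V'=0$ are therefore

$$P=c_0+\frac1{a^2},\qquad \frac US=P-\frac4{Na^2}.\tag{7}$$

The squared radial frequency $\omega_0^2=V''/2$ satisfies

$$\frac{8S}{N^2}\,\omega_0^2=U(g-1)-\frac{4\rho S}{Na^2}=U(g-1+\rho)-\frac\rho3\left(u_1^2+u_1u_2+u_2^2\right).\tag{8}$$

For $U=0$ the terms containing $U$ are absent, so $\omega_0^2<0$ if $n>3$. For $n=3$, (7) gives $U=c_0S\ne0$. We may thus take $U\neq0$ from now on.

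For the bulk perturbations we use the equations of Takahashi and Soda [16, §§4, 6], which extend those of Dotti and Gleiser [17]. Their $T$ is a constant multiple of ours. Let $Y$ be a spherical harmonic with $\ell\ge2$, and set $\lambda=\ell(\ell+n-1)$. With the gauge completely fixed, a scalar-type perturbation is

$$\delta(ds^2)=2Y\left[-fH_t\,dt^2+\frac{2r}f\,\partial_t(\varphi+\chi)\,dt\,dr+\frac{H_r}f\,dr^2+r^2\chi\,d\Omega_n^2\right].$$

Define

$$\Phi=T\varphi,\qquad A=\lambda-n-\frac{nN}4r^2u\Delta,\qquad W=\frac{T'}{(AT)^2},\qquad E=\frac{rf'}{2f}.$$

The linearized field equations are solved by

$$\chi=-\frac{nrf\Phi'+\lambda\Phi}{AT},\qquad H_r=r\chi'+\frac{r\Phi'}T,\qquad H_t=-H_r-z_T\chi,\tag{9}$$

$$\partial_t^2\Phi=\frac f{r^2W}\left(r^2Wf\Phi'\right)'+\frac{\lambda fW'}{nrW}\,\Phi .\tag{10}$$

These imply the relation (Eq. (6.14) of [16])

$$A(H_t-E\chi)=\left(\lambda E+\frac{nr^2}f\partial_t^2\right)\varphi-q(\lambda-n)\chi .\tag{11}$$

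Now set $dx=dr/f$ and $\Psi=r|W|^{1/2}\Phi$. Using $(AT)'=(\lambda-n)T'$, equation (10) becomes

$$\left(\partial_t^2-\partial_x^2+\frac{\lambda fz_S}{nr^2}+V_\lambda\right)\Psi=0 .\tag{12}$$

On compact intervals where $q\ne0$, the remainder $V_\lambda$ is bounded uniformly for large $\ell$. Tensor perturbations obey an equation of the same form, with $z_T/(n-2)$ in place of $z_S/n$.

Negative $z_T$ or $z_S$ causes a known short-wavelength instability [17,18], which the shell cannot cure. Indeed, for large $\ell$ the potential is then below $-b^2\lambda$ on some interval, with $b>0$ fixed. Take data $\Psi=0$, $\partial_t\Psi\ge0$ supported inside this interval. For a time independent of $\ell$ the solution stays inside it, and Duhamel's formula gives $\Psi\ge0$. Hence $F=\int\Psi\,dx$ obeys $\partial_t^2F\ge b^2\lambda F$, and

$$F(t)\ge \partial_tF(0)\,\frac{\sinh(b\sqrt\lambda\,t)}{b\sqrt\lambda}.$$

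Every Sobolev norm of the data grows only polynomially with $\ell$. We thus have two *general criteria for instability:*

**G1)** If $\omega_0^2<0$, the shell leaves equilibrium exponentially, at fixed masses.

**G2)** If $z_T<0$ or $z_S<0$ anywhere in the two static regions, the linearized initial value problem is ill posed in the sense of Hadamard.

---

Call a static shell a *candidate* if neither criterion applies. For a candidate, $2q=z_T+z_S\ge0$, so the bracket in (3) is non-negative:

$$X^2\le\frac{3+5\rho}2X+\frac{\rho(3\rho-1)}2 .\tag{13}$$

Suppose first that $U<0$. Then $X_2<0$, and (13) gives

$$|X_2|<\rho\,\frac{3\rho-1}{3+5\rho}\le\frac\rho4 .$$

Since $|g|\le|X_2|$, it follows that

$$U(g-1+\rho)\le|U|<\frac{\rho u_2^2}4 .$$

But $u_1^2+u_1u_2+u_2^2>u_2^2$, so (8) is negative. Hence a candidate has $U>0$.

The first form of (8) now requires $g\ge1$. Therefore $u_2>0$ and $y<1/3$, and the $k_i$ have the same sign. By (6) and (7), $g\ge1$ is equivalent to $4/(Na^2)\le s^2y^2$. So $y>0$, and we can write

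$$\frac4{Na^2}=\beta s^2y^2,\qquad 0<\beta\le1,\qquad \Delta_{1,2}=\pm\frac{6y(1\pm y\pm2\beta y)}{(1\pm3y)^2}.\tag{14}$$

Thus $\Delta_1>0>\Delta_2$, and $m_2<0$.

If the $k_i$ were negative, region 2 would lie at $r<a$. There $f_2/r^2>P>0$ all the way down to the branch singularity $u=0$. At that singularity $X\to\infty$, contradicting (13). So both regions are exteriors.

Next, (13) implies $X_2\le\frac32+\frac{11}4\rho$. Indeed, the bracket in (3) equals $-\frac78\rho+\frac{13}{16}\rho^2\le0$ at that value, and it decreases beyond it. With $Z=u_1/u_2$ we have $X_1=g/Z$ and $X_2=gZ$, and the condition $\omega_0^2\ge0$ reads

$$(g-1)(g+\rho)\ge\rho\,\frac{(Z-1)^2}{3Z}.$$

If $X_1<1/3$, then $Z>3g\ge3$, and this inequality gives $g^2-1\ge\frac49\rho$. On the other hand, $3g^2<X_2$ gives

$$g^2-1<\tfrac{11}{12}\rho-\tfrac12\le\tfrac5{12}\rho ,$$

a contradiction. So $X_1\ge1/3$. Then $Z^2=X_2/X_1<16$, which means $y<1/5$. This proves the following *results for static shells:*

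**S1)** Every candidate has $U>0$ and is a wormhole joining two exteriors of the same branch.

**S2)** At its throat, $\frac13\le X_1<1<X_2$, $0<y<\frac15$ and $0<\beta\le1$.

Candidates exist in every dimension. Equations (6), (7) and (14) determine the couplings and masses from $(a,y,\beta)$, and (8) becomes

$$\omega_0^2=\frac{N^2s^2y^2}8\,\big[g(1-\beta)-\rho\beta\big].$$

This is positive for $\beta<1/2$. For small $y$, $X$ stays close to $1$, so both speeds are real. Moreover $c_0=s^2(1+3y^2-3N\beta y^2)/12$ is negative for large $D$. In high dimensions the candidates therefore include wormholes of the GR branch, in contrast with the five-dimensional result of [5,6].

---

We now perturb the junction of a candidate. Displace the shell to $r=a+\delta a_i\,Y$ on side $i$. The induced metric is

$$-(1+2\nu Y)\,d\tau^2+a^2(1+2\psi Y)\,d\Omega_n^2,\qquad \psi=\chi_i+\frac{\delta a_i}a,\qquad \nu=H_{t,i}+E_i\frac{\delta a_i}a .$$

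Continuity means that $\psi$ and $\nu$ are the same on both sides. The first relation fixes $\delta a_i$, and the second becomes $H_{t,i}-E_i\chi_i=\nu-E_i\psi$.

Let $j,l,p$ be distinct orthonormal angular directions, and let $D_j$ be the derivative on the sphere of radius $a$. On either side the background has $K^\tau{}_\tau=kE$. The perturbations we need are (with no sum over $p$)

$$\delta K_{\tau j}=-\frac{\partial_\tau(\varphi+\psi)}k\,D_jY,\qquad \delta K_{jl}=-\frac{\psi-\chi}k\,D_jD_lY,$$

$$\delta R_{\tau pjp}=-\partial_\tau\psi\,D_jY,\qquad \delta R^{\tau j}{}_{\tau l}=-\nu\,D_jD_lY,\qquad \delta R^{pj}{}_{pl}=-\psi\,D_jD_lY .$$

Varying (5) and using the Gauss equation gives, for $a\ne b$,

$$\delta\mathfrak Q^a{}_b=4\alpha\Big[\delta K^a{}_b\sum_{d<e}\bar{\mathcal R}_{de}+\sum_{d\ne e}\delta R^{ad}{}_{bd}\,K^e{}_e\Big].$$

The sums run over shell directions other than $a$ and $b$. The quantity $\bar{\mathcal R}_{de}$ is the bulk sectional curvature plus $c_0$. It equals $-u$ on angular planes and $-u-ru'/2$ on planes containing $\tau$. Counting the terms, we obtain

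$$\delta\mathfrak Q_{\tau j}=2\alpha(n-1)(n-2)\,\partial_\tau\Big[\frac uk(\varphi+\psi)-2k\psi\Big]D_jY,$$

$$\delta\mathfrak Q_{jl}=2\alpha(n-2)\Big[\frac{qu}k(\psi-\chi)-2k\nu-2k(E+n-3)\psi\Big]D_jD_lY .$$

To sum over the two sides, we use $2k^2E-qu=2c_0-(n-3)u$ and

$$\mathcal M\equiv 2s-\sum_i\frac{u_i}{k_i}=\frac{s^3}{3k_1k_2},\qquad p_{1,2}\equiv\frac{u_{1,2}}{k_{1,2}\,\mathcal M}=\frac{(1\pm3y)(1\mp y)}4 .$$

Take time dependence $e^{-i\omega\tau}$ with $\omega\ne0$, and write $na^2\omega^2=\lambda z$. The two junction conditions, together with (11), are

$$\psi=p_1\varphi_1+p_2\varphi_2,\tag{15}$$

$$\sum_ip_iq_i\chi_i+(1+p_1+p_2)\nu+C\psi=0,\qquad C=n-3+\frac{6c_0}{s^2},\tag{16}$$

$$A_i(\nu-E_i\psi)=\lambda(E_i-z)\varphi_i-q_i(\lambda-n)\chi_i .\tag{17}$$

There are no further conditions. The bulk equations imply that $\delta\mathfrak Q_1+\delta\mathfrak Q_2$ is conserved on the shell. Once its $\tau j$ and traceless angular parts vanish, conservation forces its $\tau\tau$ part and its angular trace to vanish as well.

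In both exteriors $q>0$ and $A-\lambda$ is bounded, so (12) is regular for large $\ell$. Let $x$ run from $0$ at the throat to $L$ at the far end, and take $\operatorname{Im}z>0$. There are two kinds of end.

- If the end is asymptotically flat or is a horizon, then $L=\infty$. We take the square-integrable solution, which is outgoing.
- If the end is AdS, then $L<\infty$ and $V_\lambda=\frac{(n-2)(n-4)}{4(L-x)^2}+O(1)$. We take the solution with $\Phi$ bounded. By (9), $H_t$, $H_r$ and $\chi$ then fall off like $r^{1-n}$, so the boundary metric is unchanged.

Put $h=\lambda^{-1/2}$ and $M_i=h\,\partial_x\Psi_i/\Psi_i|_{x=0}$. We will see that the $M_i$ stay bounded in the regime of interest. Then (9) gives

$$\chi_i=-\big(1+hnaM_i+O(h^2)\big)\varphi_i .$$

Multiply (17) by $p_i/\lambda$, sum over $i$, and use (15) and (16). The result is

$$\nu=(z-C)\psi-\sum_ip_iE_i(\varphi_i+\psi)+O(h^2).$$

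Substituting this back into (17) leaves the $2\times2$ system

$$\left[z\mathcal K-\mathcal V-hna\,\mathrm{diag}(p_iq_iM_i)+O(h^2)\right]\begin{pmatrix}\varphi_1\\ \varphi_2\end{pmatrix}=0 .\tag{18}$$

Here $\mathcal K$ and $\mathcal V$ are the symmetric matrices of the quadratic forms

$$\mathcal K=\sum_ip_i\varphi_i^2+\psi^2,\qquad \mathcal V=\sum_ip_i\left[E_i(\varphi_i+\psi)^2+q_i\varphi_i^2\right]+C\psi^2,$$

with $\psi$ given by (15). The two roots of $\det(z\mathcal K-\mathcal V)=0$ describe the bending modes of the throat.

---

The next task is to locate the slower bending mode. From (6), (7) and (14) we find $E_i=1-N\epsilon_i$ and $C=n-3+\frac12(1+3y^2)-N\epsilon_0$, where

$$\epsilon_{1,2}=\pm\frac{y(1\pm3\beta y)}{(1\pm y)(1\pm3y)},\qquad \epsilon_0=\frac32\beta y^2 .$$

Using (2) and $p_1+p_2=(1-3y^2)/2$, we get $\mathcal V=n\mathcal K-N\mathcal B$, with

$$\mathcal B=\sum_ip_i\left[\epsilon_i(\varphi_i+\psi)^2+\tfrac12\Delta_i\varphi_i^2\right]+\epsilon_0\psi^2 .$$

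The ratio $\mathcal B/\mathcal K$ does not depend on the dimension. Let $\gamma$ be its maximum, so that the slower mode has $z_*=n-N\gamma$. Normalize a maximizing vector by $\mathcal K=1$, and put $w_i=p_i\varphi_i^2$.

The $i=2$ terms of $\mathcal B$ are non-positive. Since $y<1/5$ and $\beta\le1$, we also have

$$p_1\le\frac8{25},\qquad \frac{\epsilon_1}{\Delta_1}\le\frac{1+3y}{6(1+y)}\le\frac29,\qquad \frac{\epsilon_0}{\Delta_1}\le\frac{y(1+3y)}4\le\frac2{25},$$

$$\Delta_1\ge\frac{45}{16}\,y,\qquad p_2|\epsilon_2|\le\frac38\,y\le\frac2{15}\Delta_1 .\tag{19}$$

The inequality $(\varphi_1+\psi)^2\le\frac98\varphi_1^2+9\psi^2$ gives

$$\mathcal B\le\Delta_1\left(\tfrac34\,p_1\varphi_1^2+\tfrac{18}{25}\,\psi^2\right),\qquad\text{so}\qquad\gamma\le\tfrac34\Delta_1 .$$

The trial vector $(1,0)$ gives

$$\gamma\ge(1+p_1)\epsilon_1+\frac{\frac12\Delta_1-p_1p_2|\epsilon_2|}{1+p_1}\ge(1+p_1)\epsilon_1+\frac{\Delta_1}3>0 .$$

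For the maximizing vector, Cauchy-Schwarz gives $p_1(\varphi_1+\psi)^2\le1+p_1$. Hence

$$\gamma\le(1+p_1)\epsilon_1+\Delta_1\left[\tfrac12w_1+\tfrac2{25}(1-w_1)\right].$$

Comparing the last two bounds yields $w_1\ge38/63$. If the eigenvalue were double, a vector with $w_1=0$ would also be maximizing, so the eigenvalue is simple.

Finally, (4), the bound $\gamma\le\frac34\Delta_1$, and $X_1\ge1/3$ give

$$z_*-z_{S,1}\ge N\Delta_1\frac{3X_1-\rho}{4(\rho+X_1)}\ge N\Delta_1\frac{1-\rho}{4(\rho+X_1)}=\frac{N\Delta_1}{2q_1},$$

while $z_{S,2}>n$ because $\Delta_2<0$. We have obtained two *results for the slower bending mode:*

**B1)** The root $z_*$ is simple, and $w_1>3/5$.

**B2)** At the throat, $0\le z_{S,1}<z_*<n<z_{S,2}$ and $z_*-z_{S,1}\ge N\Delta_1/(2q_1)$.

So this mode can radiate into region 1, but it is evanescent in region 2.

---

We now couple the mode to the bulk. Set $z=z_*+h\zeta$, with $\zeta$ in a compact subset of the upper half-plane. All estimates below are uniform on such sets. The determinant of (18), divided by $h$ and by a nonzero constant, is

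$$\zeta-na\sum_iw_iq_iM_i(\zeta)+O(h).\tag{20}$$

It is holomorphic in $\zeta$. On side $i$, equation (12) reads

$$h^2\partial_x^2\Psi+\left(Q_i+h\eta_i-h^2V_\lambda\right)\Psi=0,\qquad Q_i=\frac1n\left(k_i^2z_*-\frac{fz_S}{r^2}\right),\qquad \eta_i=\frac{k_i^2\zeta}n .$$

By B2, $Q_1(0)>0>Q_2(0)$. Also $Q_1<k_1^2$ everywhere, because $z_S\ge0$.

Normalize $|\Psi|^2+|h\partial_x\Psi|^2=1$ at $x=0$. With our boundary conditions there is no flux through $x=L$, so

$$\operatorname{Im}\left(\bar\Psi\,h\,\partial_x\Psi\right)\big|_{x=0}=\operatorname{Im}\eta_i\int_0^L|\Psi|^2dx .\tag{21}$$

Hence $\Psi(0)\ne0$, and the norm of $\Psi$ is bounded uniformly in $h$.

Where $Q\neq0$ there are Liouville-Green solutions $(Q+h\eta)^{-1/4}\exp\left(\pm ih^{-1}\int\sqrt{Q+h\eta}\,dx\right)$. Their relative errors, and those of their derivatives, are controlled by [19, Ch. 6]

$$h\int\left(|\partial_x^2Q|\,|Q|^{-3/2}+|\partial_xQ|^2|Q|^{-5/2}+|V_\lambda|\,|Q|^{-1/2}\right)dx .$$

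Where $Q<0$, the norm bound makes the coefficient of the growing solution exponentially small. In particular $M_2\to-\sqrt{-Q_2(0)}$, which is real.

In region 1, let $x_*$ be the first zero of $Q_1$, or $L$ if there is none. Define

$$I=\int_0^{x_*}\sqrt{Q_1}\,dx,\qquad J=\int_0^{x_*}\frac{dx}{2\sqrt{Q_1}} .$$

Suppose $J=\infty$, and let $b_-$ be the amplitude of the incoming wave. For any $x_1<x_*$, the squared norm of $\Psi$ is at least $|b_-|^2\int_0^{x_1}Q_1^{-1/2}dx+o(1)$, because the cross term averages to zero. Letting $x_1\to x_*$ shows that $b_-\to0$. Therefore

$$M_1\to i\sqrt{Q_1(0)} .\tag{22}$$

Suppose instead that $J<\infty$. Then $x_*$ is finite, and there are only two possibilities.

1. *The point $x_*$ is a simple zero of $Q_1$.* For $|x-x_*|\le\Xi h^{2/3}$ the rescaled equation converges to Airy's equation. The decay established above for $Q<0$ selects the function Ai. Outside this zone the Liouville-Green error is $O(\Xi^{-3/2})+o(1)$.
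2. *The point $x_*=L$ is an AdS boundary.* Here $Q_1=Q_1(L)+O((L-x)^2)$, so $J<\infty$ requires $Q_1(L)>0$. For $L-x\le\Xi h$ the rescaled equation converges to Bessel's equation of order $(n-3)/2$. The boundary condition selects the regular solution. Outside this zone the error is $O(\Xi^{-1})+o(1)$.

Match the solutions, letting $h\to0$ and then $\Xi\to\infty$. This gives

$$M_1=\sqrt{Q_1(0)}\,\tan\left(\frac Ih+J\eta_1-\vartheta\right)+o(1),\tag{23}$$

with $\vartheta=\pi/4$ in the first case and $\vartheta=(n-2)\pi/4$ in the second. In all cases the $M_i$ are bounded, as we assumed.

Define the coupling $\Gamma=w_1q_1ak_1^2\sqrt{Q_1(0)}>0$. In case (22), the limit of (20) vanishes at a point with $\operatorname{Im}\eta_1=\Gamma$. By Hurwitz's theorem, the exact determinant has a nearby zero for every large $\ell$.

In case (23), call the argument of the tangent $\Theta$. Since $h^{-1}=\ell+(n-1)/2+O(1/\ell)$, the limiting equation is

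$$\Theta=\sigma_\ell+G\tan\Theta,\qquad G=\Gamma J,\qquad \sigma_\ell=I\ell+\text{a real constant}.\tag{24}$$

The right-hand side maps the upper half-plane into itself. By the Denjoy-Wolff theorem [20], it has either an interior fixed point or a boundary fixed point with angular derivative at most one. That boundary point cannot be infinity, because $\tan\Theta$ stays bounded as $\Theta\to i\infty$. It would therefore be a real solution of (24) with $G\sec^2\Theta\le1$.

For $G>1$ there is no such solution. For $G\le1$, such a solution lies within $\arccos\sqrt G$ of a multiple of $\pi$. So does $\sigma_\ell$, because $0\le\Theta-G\tan\Theta\le\Theta$ on $[0,\arccos\sqrt G]$. Hence (24) has a root with $\operatorname{Im}\Theta>0$ whenever $G>1$, or whenever

$$G\le1\quad\text{and}\quad\left|\sigma_\ell-\frac\pi2\right|<\arcsin\sqrt G\pmod\pi .\tag{25}$$

It remains to show that the phases $\sigma_\ell$, which advance in steps of $I>0$, cannot jump over this window. By (2) and S2,

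$$q_1\ge\frac{2(n-2)}3\ge\frac{2n}9 .$$

By (14) and (19),

$$Na^2k_1^2\Delta_1=\frac{(1+y)^2}{\beta y^2}\,\Delta_1\ge\frac{45}{16}\,\frac{(1+y)^2}{y}\ge\frac{81}4 .$$

Together with B1 and B2, these give

$$\frac{\Gamma^2}{k_1^4}=\frac{w_1^2q_1^2a^2k_1^2}{n}\,(z_*-z_{S,1})\ge w_1^2\,\frac{q_1}{2n}\,Na^2k_1^2\Delta_1\ge\frac9{25}\cdot\frac19\cdot\frac{81}4=\frac{81}{100}.$$

Since $Q_1<k_1^2$, we conclude that for $G\le1$

$$I\le2k_1^2J\le\frac{20}9\,G<\frac73\,G\le2\arcsin\sqrt G .$$

The last step uses $\arcsin v\ge v+v^3/6\ge\frac76v^2$ for $0\le v\le1$.

The closed arc of length $I$ centred at $\pi/2$ therefore lies strictly inside the window (25). The phase $\sigma_\ell$ enters this arc at least once in every $\lceil\pi/I\rceil+1$ consecutive values of $\ell$.

Take any sequence of such multipoles tending to infinity, or any sequence at all if $G>1$. It has a subsequence on which $\sigma_\ell$ converges modulo $\pi$, and the limiting equation has a root in the upper half-plane. By Hurwitz's theorem, the exact determinant has zeros converging to that root. It follows that all sufficiently large multipoles of this kind have a zero $\zeta$ in one fixed compact subset of the upper half-plane. The corresponding growth rate,

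$$\operatorname{Im}\omega=\frac{\operatorname{Im}\zeta}{2a\sqrt{nz_*}}+o(1),$$

is bounded below by a positive constant. These modes are not pure gauge, since the gauge was completely fixed.

---

Collecting G1, G2, S1 and this resonance, we reach the main result.

**Theorem.** *Let $D\ge5$ and $\alpha\ne0$, and let $\Lambda$ be arbitrary. Every static spherical timelike vacuum shell joining two Boulware-Deser regions is linearly unstable. More precisely, at least one of the following holds.*

*(i) It has an exponentially growing spherical mode.*

*(ii) The linearized equations are Hadamard ill posed in one of its static regions.*

*(iii) It is a wormhole with two exteriors, and it has normalizable scalar-type modes $e^{-i\omega\tau}$ with $\operatorname{Im}\omega$ bounded below by a positive constant. Such modes occur for an infinite set of multipoles $\ell$ with bounded gaps.*

In five dimensions this eliminates the exotic-branch wormholes left over by [5,6], and it removes the restriction $1+4\alpha\Lambda/3\ge0$. In high dimensions it also eliminates the radially stable wormholes of the GR branch found above. The argument does not rely on the exotic branch being a ghost, since the overall sign of the action never enters it.

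We have treated a single static spherical shell at the linear level. The proof does not identify the lowest unstable multipole. It does not address oscillating shells, planar or hyperbolic shells, or the nonlinear outcome of the instability.

## References

[1] D. Lovelock, J. Math. Phys. **12**, 498 (1971).

[2] S. C. Davis, Phys. Rev. D **67**, 024030 (2003), arXiv:hep-th/0208205.

[3] E. Gravanis and S. Willison, Phys. Lett. B **562**, 118 (2003), arXiv:hep-th/0209076.

[4] E. Gravanis and S. Willison, Phys. Rev. D **75**, 084025 (2007), arXiv:gr-qc/0701152.

[5] C. Garraffo, G. Giribet, E. Gravanis and S. Willison, *Gravitational solitons and $C^0$ vacuum metrics in five-dimensional Lovelock gravity*, arXiv:0711.2992.

[6] C. Garraffo, G. Giribet, E. Gravanis and S. Willison, *Vacuum thin shell solutions in five-dimensional Lovelock gravity*, arXiv:1001.3096.

[7] X. O. Camanho, J. D. Edelstein, G. Giribet and A. Gomberoff, arXiv:1204.6737 and arXiv:1311.6768; X. O. Camanho, arXiv:1509.08129.

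[8] T. Kokubu, H. Maeda and T. Harada, arXiv:1506.08550.

[9] J. D. Álvares and T. V. Fernandes, arXiv:2604.11888.

[10] H. Yang, B. Bonga and Z. Pan, arXiv:2207.13754; T. Pitre, B. Schneider and E. Poisson, arXiv:2604.05980.

[11] L. Pilo, R. Rattazzi and A. Zaffaroni, JHEP **07**, 056 (2000), arXiv:hep-th/0004028.

[12] C. Charmousis and J.-F. Dufaux, arXiv:hep-th/0311267.

[13] T. Andrade, W. R. Kelly, D. Marolf and J. E. Santos, arXiv:1504.07580.

[14] R. A. Cairns, J. Fluid Mech. **92**, 1 (1979).

[15] D. G. Boulware and S. Deser, Phys. Rev. Lett. **55**, 2656 (1985); J. T. Wheeler, Nucl. Phys. B **268**, 737 (1986).

[16] T. Takahashi and J. Soda, Prog. Theor. Phys. **124**, 911 (2010), arXiv:1008.1385.

[17] G. Dotti and R. J. Gleiser, Phys. Rev. D **72**, 044018 (2005); R. J. Gleiser and G. Dotti, Phys. Rev. D **72**, 124002 (2005).

[18] T. Takahashi and J. Soda, arXiv:1008.1618; H. S. Reall, N. Tanahashi and B. Way, arXiv:1406.3379.

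[19] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974).

[20] J. H. Shapiro, *Composition Operators and Classical Function Theory* (Springer, 1993), Ch. 5.
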